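\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\Lp}{\mathrm{Lp}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
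\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title{A Shorter Computation of HOD in Natural Models of $\AD^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a new proof of Trang's computation of the full HOD of $L(\wp(\RR))$ under $\AD^+$, below ``$\AD_\RR+\Theta$ is regular''. One argument covers both $\Theta=\theta_0$ and $\Theta=\theta_{\alpha+1}$, including the computation of $\HOD|\Theta$. When $\Theta$ is a limit in the Solovay sequence, we show that HOD is constructible from the hod premouse $\HOD|\Theta$, whatever the cofinality of $\Theta$.
\end{abstract}

Our standing hypothesis, written $(*)$, is that $\AD^+$ and $V=L(\wp(\RR))$ hold and that no inner model containing $\RR$ satisfies ``$\AD_\RR+\Theta$ is regular''. As usual, $\langle\theta_\alpha\rangle$ is the Solovay sequence.

The subject begins in $L(\RR)$. There Steel showed that $V_\Theta^{\HOD}$ is a mouse, and Woodin obtained the rest of HOD from a longer mouse and part of its iteration strategy (see \cite{SW}). Under $(*)$, Sargsyan \cite{Sar} represented $V^{\HOD}_{\theta_\alpha}$ as a direct limit of hod mice whenever $\theta_\alpha<\Theta$ or $\alpha$ is a limit ordinal. Trang \cite{Tr} completed the analysis as follows. The structures mentioned are defined in Sections 1 and 2.

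\begin{main}
Assume $(*)$.
\begin{enumerate}
\item Suppose $\Theta=\theta_0$ or $\Theta=\theta_{\alpha+1}$. Then the direct limit $\cM_\infty$ of suitable (hybrid) premice is wellfounded, $\cM_\infty|\Theta$ has universe $V_\Theta^{\HOD}$, the strategy $\Sigma_\infty$ is defined on all finite stacks in $\cM_\infty$ based on $\cM_\infty|\Theta$, and $\HOD=L[\cM_\infty,\Sigma_\infty]$.
\item Suppose $\Theta$ is a limit in the Solovay sequence, and let $\cN_\infty$ be the direct limit of all hod pairs. Then $\HOD=L[\cN_\infty]$.
\end{enumerate}
\end{main}

Part 2 is stronger than the statement in \cite{Tr}, which adds a further mouse to $\cN_\infty$ when $\Theta$ has measurable cofinality in HOD.

The proof in \cite{Tr} goes through derived models. It repeatedly reflects a failure to a small model, builds a mouse just beyond that model, and realizes the model as a derived model of the mouse. This requires Prikry forcing, $S$-translations, self-justifying systems, an $\omega\times\omega$ array of genericity iterations, and proofs of branch condensation for new strategies. The argument below has none of these steps.

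We first write $\HOD=L[T]$, where each instance of $\xi\in T$ is a projective fact about any sufficiently complicated set of reals. Hod mice can evaluate such facts, and this settles the limit case at once (Section 3). In the other cases (Section 2) we reflect once, to a minimal model. A condensation lemma identifies the definable hull of its $\cM_\infty$ with an iterable mouse $\cQ$. We check the theorem on $\cQ$ and transfer it by elementarity.

The results we quote are labelled as Facts. They are background theory, and none of the lemmas proved in \cite{Tr} is assumed. The one Fact not invoked there is Fact \ref{localhod}, a preliminary to the scale analysis of mice over $\RR$.

Several ideas are borrowed. Suitable mice, term iterability, Boolean-valued comparison and the use of a least counterexample are Woodin's \cite{SW}, and their hod mouse versions come from \cite{Sar,Tr}. Lemma \ref{cond} is a form of Woodin's term condensation, proved by adapting Steel's closed game argument in \cite{St}. According to a remark in \cite[\S2]{Tr}, Woodin's unpublished treatment of $\Theta=\theta_0$ recovers HOD from fragments of $\Sigma_\infty$. Lemma \ref{decode} follows that idea.

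\section{Backgrounds}

\subsection{Basic facts about $\AD^+$}

We write $w(A)$ for Wadge rank and $\wp_\alpha(\RR)$ for $\{A\subseteq\RR: w(A)<\alpha\}$. Subsets of $\HC$ are identified with their sets of codes.

\begin{fact}[Woodin; see \cite{La}]\label{ad}
\begin{enumerate}[(a)]
\item A true $\Sigma_1$ statement about $\RR$ and a real has a witness coded by a $\boldsymbol{\Delta}^2_1$ set. The class $\Sigma^2_1$ has the scale property.
\item A true $\Sigma_1$ statement about $\RR$ and a set of reals has a witness in some $L_\beta(\wp_\alpha(\RR))$ with $\alpha,\beta<\Theta$.
\item Every set of reals has an $\infty$-Borel code that is a bounded subset of $\Theta$.
\end{enumerate}
\end{fact}

Using G\"odel pairing, we regard the following set as a subset of $\Theta$:
\[
T=\{(\varphi,\alpha,\beta,\vec\xi\,):\alpha,\beta<\Theta,\ \vec\xi\in\beta^{<\omega},\ L_\beta(\wp_\alpha(\RR))\models\varphi(\vec\xi\,)\}.
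\]
The next proof is Woodin's Vop\v{e}nka argument.

\begin{lemma}\label{vop}
$\HOD=L[T]$.
\end{lemma}

\begin{proof}
Clearly $T\in\HOD$. Let $\mathbb{Q}$ consist of the nonempty OD sets $A\subseteq\wp(\gamma)^n$, for $\gamma<\Theta$ and $n=n_A<\omega$. Put $A\le A'$ if every tuple in $A$ extends one in $A'$. By the Coding Lemma and Fact \ref{ad}(b), each condition is definable from ordinals over some $L_\beta(\wp_\alpha(\RR))$ with $\alpha,\beta<\Theta$. Any two such definitions can be evaluated in a larger level. So $L[T]$ contains a copy of $\mathbb{Q}$, together with the relation ``$\xi\in a_i$ for all $\vec a\in A$''.

Let $g$ be a $V$-generic enumeration, by finite conditions, of the bounded subsets of $\Theta$. Put $G=\{A:g\rest n_A\in A\}$. This filter meets every OD dense set $D$. Otherwise, for some $\gamma$ and $n$, the tuples in $\wp(\gamma)^n$ with no extension in a member of $D$ would form a condition with nothing from $D$ below it. Every condition belongs to such a $G$.

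The relation above gives a name $\dot g\in L[T]$ for $g$, and $L(\ran\, g)=V$ by Fact \ref{ad}(c). Hence a statement about ordinals is true in $V$ if and only if it is forced over $L[T]$ to hold in $L(\ran\,\dot g)$. So every OD set of ordinals is in $L[T]$.
\end{proof}

\begin{lemma}\label{chi}
There is a formula $\chi$ with the following property. Let $\preceq$ be a prewellorder of a subset of $\HC$, let $a$ have rank $\xi$ in it, and let $A\subseteq\HC$. If $(\HC,\in,\preceq,A)\models\chi(a)$, then $\xi\in T$. The converse holds once $w(A)$ exceeds a bound below $\Theta$ that depends only on $\xi$ and an upper bound for $w(\preceq)$.
\end{lemma}

\begin{proof}
Let $\chi(a)$ say that some continuous preimage of $A$ codes a wellfounded model of $\mathsf{KP}$ which contains $\RR$ and $\preceq$ and satisfies: ``the rank of $a$ is a tuple $(\varphi,\alpha,\beta,\vec\xi\,)$, there is a Wadge initial segment $\Gamma$ of rank $\alpha$, and $L_\beta(\Gamma)\models\varphi(\vec\xi\,)$''. Wellfoundedness is expressible by $\mathsf{DC}_\RR$, and such a model is correct about the quoted statement. If $\xi\in T$, there is such a model coded by a set of reals and containing all sets up to the given Wadge rank. Wadge's lemma now gives the converse.
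\end{proof}

\subsection{Basic facts about hod mice}

All hod pairs are assumed to have branch condensation and to be fullness preserving. A \emph{tail} of a pair is a nondropping iterate with its tail strategy.

\begin{fact}[Sargsyan \cite{Sar}]\label{hod}
\begin{enumerate}[(a)]
\item The strategy of a hod pair is positional, commuting and pullback consistent. Countably many hod pairs iterate normally, with their strategies, to levels of one hod pair construction. We write $\pi_{\cP,\infty}$ for the map from $\cP$ into the direct limit of its iterates.
\item If $\Theta$ is a limit in the Solovay sequence, the strategies of hod pairs are Wadge cofinal. The direct limit of all hod pairs is a hod premouse $\cN_\infty$ with universe $V_\Theta^{\HOD}$ and no last level. The direct limit of the iterates of any one pair is a hod initial segment of $\cN_\infty$.
\item If $\Theta=\theta_{\alpha+1}$, there are hod pairs $(\cR,\Sigma)$ with $\pi_{\cR,\infty}(\delta^\cR)=\theta_\alpha$. We call them \emph{base pairs}. If $\Theta=\theta_0$, the only base pair is $(\emptyset,\emptyset)$. Any two base pairs have a common tail. For each base pair, every set is OD from $\Sigma$ and a real. Moreover \emph{mouse capturing} holds: if $a$ is countable and transitive and $\cR\in a$, then the subsets of $a$ that are OD from $\Sigma$ and members of $a\cup\{a\}$ are exactly those in $\Lp^\Sigma(a)$.
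\end{enumerate}
\end{fact}

In case (c) it follows that $\mathsf{DC}$ holds, that $\Theta$ is regular, and that $\RR$ maps onto the set of base pairs.

\begin{fact}[The zipper lemma; see \cite{Out,SW}]\label{zip}
Let $b,c$ be cofinal nondropping branches of a normal tree $\cT$. If $i_b(\xi)=i_c(\xi)<\delta(\cT)$, then $i_b\rest\xi=i_c\rest\xi$. If $\ran\, i_b\cap\ran\, i_c$ is cofinal in $\delta(\cT)$, then $b=c$.
\end{fact}

We need positionality in the following form, and include the usual argument (cf.\ \cite{Sar}, and Steel's argument in \cite[\S4]{Tr}). It says that no strategy disagreement appears when tails of one pair are compared.

\begin{lemma}\label{pos}
If two iterates $\cP_0,\cP_1$ of a hod pair $(\cP,\Sigma)$ share a hod initial segment, then their strategies agree on it.
\end{lemma}

\begin{proof}
Iterate $\cP,\cP_0,\cP_1$ normally to the same level $\cK$ of a hod pair construction. The trees line up one interval $(\delta_\beta^\cK,\delta_{\beta+1}^\cK)$ at a time, starting with the part below $\delta_0^\cK$. Let $k,k_0,k_1$ be the maps into $\cK$ from the three models at which work on a given interval begins. The first of these models is generated by $\cK(\beta)$ and the image of $\cP$. So $\ran\,k\subseteq\ran\,k_0\cap\ran\,k_1$ by commutativity. Also $\ran\,k$ is cofinal in $\delta^\cK_{\beta+1}$.

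By induction, the trees on $\cP_0$ and $\cP_1$ coincide while they act on images of the shared segment. They choose the same extenders and the same branches guided by $Q$-structures, and by Fact \ref{zip} they choose the same last branch in each interval. So they embed the shared segment into $\cK$ by the same map. Now apply pullback consistency.
\end{proof}

\subsection{$\Sigma$-mice and $K^\Sigma(\RR)$}

We organize $\Sigma$-premice as in \cite{ST}, which builds on \cite{Sar}. Thus they are g-organized, and $K^\Sigma(\RR)$ is the stack of sound, countably iterable, $\Theta$-g-organized $\Sigma$-premice over $(\HC,\Sigma\rest\HC)$ that project to $\RR$.

\begin{fact}[\cite{Sar,ST}]\label{hyb}
Let $(\cR,\Sigma)$ be a hod pair.
\begin{enumerate}[(a)]
\item One fixed formula defines $\Sigma\rest\HC^{\cS[g]}$ over $\cS[g]$, whenever $\cS$ is a countable $\Sigma$-premouse with no largest cardinal and $g$ is set generic over $\cS$.
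\item Suppose $\cS$ is countable, $\sigma:\cS\to\cS'$ is elementary, $\cS'$ is a $\Sigma'$-premouse for a hod pair strategy $\Sigma'$, and $\Sigma$ is the $\sigma$-pullback of $\Sigma'$. Then $\cS$ is a $\Sigma$-premouse. It is iterable as such if $\cS'$ is countably iterable.
\end{enumerate}
\end{fact}

\begin{fact}[Sargsyan, Steel \cite{SS}]\label{kr}
For every base pair $(\cR,\Sigma)$, the model $K^\Sigma(\RR)$ is defined and contains every set of reals.
\end{fact}

\begin{fact}[The local HOD; \cite{St}, {\cite[\S4]{ST}}]\label{localhod}
To each level $\cK$ of $K^\Sigma(\RR)$ satisfying ``$\Theta$ exists'' there is uniformly associated a countably iterable $\Sigma$-premouse $\cH(\cK)\in\HOD_\Sigma$. Above $\Theta^\cK$, the levels of $\cK$ are symmetric Vop\v{e}nka extensions of the levels of $\cH(\cK)$, with the induced extenders and branch predicates. This relationship is first order. For any countable premice $\cK,\cH$ so related, if $\cH$ is an iterable $\Sigma$-premouse and $\cK|\Theta^\cK$ is a $\Sigma$-premouse, then $\cK$ is a $\Sigma$-premouse and is iterable above $\Theta^\cK$.
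\end{fact}

\section{The $\Theta=\theta_0$ and $\Theta=\theta_{\alpha+1}$ cases}

\subsection{Definitions and notations}

\begin{definition}
Let $n\le\omega$. An \emph{$n$-suitable pair} consists of a base pair $(\cR,\Sigma)$ and a countable $\Sigma$-premouse $\cS$ over $\cR$ such that:
\begin{enumerate}
\item $\cR$ is a cardinal initial segment of $\cS$, and the Woodin cardinals of $\cS$ above $\cR$ are $\delta_0<\delta_1<\cdots$, indexed by the finite $i\le n$;
\item $\cS$ is the union of its initial segments $\cS(i)=\Lp^\Sigma_\omega(\cS|\delta_i)$;
\item $\cS|(\xi^+)^\cS=\Lp^\Sigma(\cS|\xi)$ for every strong cutpoint $\xi$ above $\cR$;
\item no $\xi$ above $\cR$ other than the $\delta_i$ is Woodin in $\Lp^\Sigma(\cS|\xi)$.
\end{enumerate}
We write $\cS$ for the pair and $\Sigma_\cS$ for its base strategy.
\end{definition}

Let $\BB$ be the set of OD functions $B$ that assign a set $B_\Sigma\subseteq\RR$ to each base pair $(\cR,\Sigma)$. A standard consequence of mouse capturing \cite{SW,Sar} is that for each suitable $\cS$ and cardinal $\nu\geq\delta_0$ of $\cS$ there is a unique standard term $\tau^\cS_{B,\nu}\in\cS$ with
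\[
(\tau^\cS_{B,\nu})^g=B_{\Sigma_\cS}\cap\cS[g]\quad\text{for all $\cS$-generic }g\subseteq\Col(\omega,\nu).
\]
Every OD relation between base pairs and members of $\HC$ is coded by some $B\in\BB$. So $\cS$ can evaluate the relation, at $\Sigma_\cS$ and its own elements, from the terms for $B$.

An \emph{index} is a finite set $s\subseteq\BB$. If $n=|s|$ and $\cS$ is $n$-suitable, put
\begin{gather*}
\tau_s^\cS=\{\tau^\cS_{B,\nu}:B\in s,\ \nu=(\delta_n^{+m})^\cS,\ m<\omega\},\\
\gamma_s^\cS=\sup(\Hull^\cS(\tau_s^\cS)\cap\delta_0),\qquad H_s^\cS=\Hull^\cS(\gamma_s^\cS\cup\tau_s^\cS).
\end{gather*}
By fullness and the regularity of $\delta_0$, we have $H_s^\cS\cap\delta_0=\gamma_s^\cS<\delta_0$. The base is included in $H_s^\cS$.

A \emph{window} is the interval between the base and $\delta_0$, or between two consecutive $\delta_i$. A normal tree $\cT$ of limit length on a window is \emph{maximal} if $\delta(\cT)$ is Woodin in $\Lp^\Sigma(\cM(\cT))$, and \emph{short} otherwise. The \emph{correct} branch of a short tree is the unique one with an iterable $Q$-structure (see \cite{ST} for extenders overlapping $\delta(\cT)$). A tree is \emph{guided} if it uses correct branches at its limit stages. A \emph{step} on $\cS$ is one of the following:
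\begin{itemize}
\item a nondropping iteration of the base by $\Sigma_\cS$, applied to $\cS$;
\item a guided tree on a window with a nondropping main branch;
\item a maximal guided tree on a window.
\end{itemize}
Steps of the first two kinds come with an embedding. For the third kind one must choose a cofinal branch.

\begin{definition}
A class $\cC$ of $|s|$-suitable pairs is \emph{$s$-closed} if the following hold for all $\cS\in\cC$. Guided putative trees on $\cS$ have wellfounded models, and the short ones have correct branches. Every step on $\cS$ has an embedding $\cS\to\cS'$ that moves each term in $\tau_s^\cS$ to the corresponding term of some $\cS'\in\cC$.

The members of the largest $s$-closed class are \emph{$s$-iterable}. A finite composition of such embeddings within this class is an \emph{$s$-iteration}. An $s$-iterable $\cS$ is \emph{strongly $s$-iterable} if, for every $s$-iterate $\cS_1$ of $\cS$, any two $s$-iterations $\cS_1\to\cS_2$ agree on $H_s^{\cS_1}$.
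\end{definition}

\begin{fact}[Comparison and genericity; \cite{SW,Sar}]\label{comp}
Countably many pairs, each iterable for its own index, have iterates that are initial segments of one another. One first compares the bases. One then iterates away least extender disagreements, window by window, using any permitted branches of maximal trees. Likewise, countably many reals can be made generic over an iterate by one step in any given window. If either process is carried out in some $\HOD_{\Sigma,x}$ on $\omega_1$ many countable objects of that model, its trees have length at most the $\omega_2$ of that model.
\end{fact}

A \emph{stack} on $\cS(0)$ is a finite sequence of steps on $\cS(0)$ and its successive iterates, with no last branches chosen for the maximal trees. It determines its models, since a maximal $\cT$ leads to $\Lp^\Sigma_\omega(\cM(\cT))$. Every $s$-iteration of $\cS$ induces a stack on $\cS(0)$.

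\begin{lemma}\label{low}
For $s$-iterable $\cS$, the theory of $\delta_0\cup\tau_s^\cS$ in $\cS$ depends only on the pair $\cS(0)$. The restriction of an $s$-iteration to $\gamma_s^\cS$ depends only on the induced stack.
\end{lemma}

\begin{proof}
Two such pairs with the same $\cS(0)$ are compared above $\delta_0$, which gives the first claim. So two branches of a maximal tree on $\cS(0)$ that occur in $s$-iterations agree on $\Hull^\cS(\tau_s^\cS)\cap\delta_0$. By Fact \ref{zip} they agree on $\gamma_s^\cS$.
\end{proof}

Consider the pairs $(\cS,s)$ with $\cS$ strongly $s$-iterable. Put $(\cS,s)\le(\cS',t)$ if $s\subseteq t$ and $\cS'(|s|)$ is an $s$-iterate of $\cS$. There is then a unique iteration map $H_s^\cS\to H_t^{\cS'}$. If every index occurs, the system is directed by Fact \ref{comp}. Let $\cM_\infty$ be its direct limit and $\pi_{\cS,s}:H_s^\cS\to\cM_\infty$ the limit maps. The images of the $\delta_i$ and of the terms are written $\delta_i^\infty$ and $\tau^\infty_{B,\nu}$. In \cite{Tr} the system is defined using winning quasi-strategies. Our points belong to that system and are cofinal in it by comparison, so the limit is the same.

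Through the terms $\tau^\infty_{B,\nu}$, all the OD notions above apply to objects of $\cM_\infty$. The strategy $\Sigma_\infty$ acts on finite stacks on $\cM_\infty(0)$ that belong to $\cM_\infty$. It follows the base strategy on the base and chooses correct branches of short trees. For a maximal $\cT$ leading from $\cS$ to $\cS'$, it chooses the unique cofinal $b$ such that
\begin{equation}\label{branch}
\cM_b^\cT=\cS'\quad\text{and}\quad i_b(\tau^\cS_{B,\delta_0})=\tau^{\cS'}_{B,\delta_0}\ \text{ for all }B\in\BB .
\end{equation}

Both $\cM_\infty$ and $\Sigma_\infty$ are OD. By Lemma \ref{vop}, part 1 of the Main Theorem therefore reduces to the following.

\begin{theorem}\label{succ}
\begin{enumerate}
\item For every index $s$ there is a strongly $s$-iterable pair.
\item $\cM_\infty$ is wellfounded, $\delta_0^\infty=\Theta$, and $\cM_\infty|\Theta$ has universe $V_\Theta^{\HOD}$.
\item The branches in the definition of $\Sigma_\infty$ exist and are unique.
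\item $T\in L[\cM_\infty,\Sigma_\infty]$.
\end{enumerate}
\end{theorem}

\subsection{A condensation lemma}

Suppose Theorem \ref{succ} fails. Fix $\eta$ such that $V_\eta$ is sufficiently elementary in $V$. By Fact \ref{ad}(a), some transitive model of $\mathrm{Th}(V_\eta)$ containing $\RR$ is coded by a $\boldsymbol\Delta^2_1$ set. All such models have the form $L_\beta(\wp_\alpha(\RR))$, so there is one, $N$, that is minimal under inclusion.

For the rest of this section, $\Theta$, $T$, OD, base pairs and all the notions of \S2.1 are those of $N$. \emph{Definable} means definable over $N$ without parameters. Sets definable over $N$ from ordinals are OD in $N$, since the same is true of $V_\eta$. The definable members of $\BB$ are the functions
\[
B^\varphi_\Sigma=\{y\in\RR:N\models\varphi(\Sigma,y)\}.
\]
We will show that $N$ satisfies Theorem \ref{succ}, which is a contradiction.

Fix a base pair $(\cP,\Psi)$. Let $D\in\boldsymbol\Delta^2_1$ code the theory of $(N,\Psi)$ with real parameters, together with a function choosing real witnesses for it. We use the standard background construction.

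\begin{fact}[\cite{MS,DM,Sar}]\label{back}
There is a countable coarse mouse $N^*$, in which $\cP$ is countable, that Suslin captures $D$ and its complement under an $(\omega_1,\omega_1)$-iteration strategy. Its hod pair construction reaches a tail $(\cR,\Sigma)$ of $(\cP,\Psi)$, via a tree $\cT^*\in N^*$. Its fully backgrounded $\Sigma$-construction over $\cR$ reaches an $\omega$-suitable $\cQ^*$. For every iteration map $j$ of $N^*$, the premouse $j(\cQ^*)$ is $\omega$-suitable over the tail of $(\cP,\Psi)$ given by $j(\cT^*)$.

Let $\cS$ be a premouse over a tail of $(\cR,\Sigma)$. Call $(j,\sigma)$ a \emph{lift} of $\cS$ if $\sigma:\cS\to j(\cQ^*)$ is elementary on each $\cS(n)$ and $\Sigma_\cS$ is the $\sigma$-pullback of $\Sigma_{j(\cQ^*)}$. Lifting trees to $j(N^*)$ then gives an iteration strategy for $\cS$. It agrees with $\Sigma_\cS$ on the base, and in the windows its $Q$-structures are iterable in $N$. If $i:\cS\to\cS'$ is by this strategy and lifts to $j'$, then $\cS'$ has a lift $(j'\circ j,\sigma')$ with $\sigma'\circ i=j'\circ\sigma$. If the iteration is above $\cS(n)$, its lift is above $j(\cQ^*)(n)$.
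\end{fact}

The terms of $j(\cQ^*)$ for $B^\varphi$ are computed uniformly in $j(N^*)$ from $j(\cT^*)$ and the trees capturing $D$. So $j$ moves the terms for definable sets correctly.

A \emph{generic} for $\cS$ will be a filter $G$ on the finite support product $\prod_l\Col(\omega,\delta_l)$ whose restrictions $G_l$ to the first $l+1$ factors are $\cS$-generic. We regard $G_l$ as generic for $\Col(\omega,\delta_l)$ and put $\RR^*_G=\bigcup_l\RR\cap\cS[G_l]$. For $\cS=j(\cQ^*)$ we have the following \emph{witness property}:
\begin{equation}\label{wit}
\text{if $y\in\cS[G_l]$ and $N\models\exists z\in\RR\ \varphi(\Sigma_\cS,y,z)$, then some such $z$ is in $\cS[G_{l+1}]$.}
\end{equation}
Indeed, this is a forcing statement about two terms, so we may take $G_l$ generic over $j(N^*)$. By the choice of $D$ there is a witness $z\in j(N^*)[G_l]$. Since the extenders of $\cS$ are backgrounded, $z$ is generic over $\cS[G_l]$ for the extender algebra at $\delta_{l+1}$. The collapse of $\delta_{l+1}$ absorbs this algebra and is homogeneous, so \eqref{wit} follows.

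A \emph{realization} is a lift $(j,\sigma)$ such that $\ran\,\sigma$ contains the terms for all definable sets at all the $\delta_l$.

\begin{lemma}[Condensation]\label{cond}
If $(j,\sigma)$ is a realization of $\cS$, then $\cS$ is $\omega$-suitable and $\sigma$ moves the terms for definable sets correctly.
\end{lemma}

\begin{proof}
Let $\Sigma'=\Sigma_{j(\cQ^*)}$, and let $\bar\tau_{\varphi,l}$ be the $\sigma$-preimage of the term for $B^\varphi$ at $\delta_l$. Fix $n$ and an $\cS$-generic $g\subseteq\Col(\omega,\delta_n)$. It suffices to show that for reals $y\in\cS[g]$,
\begin{equation}\label{goal}
y\in\bar\tau_{\varphi,n}^{\,g}\iff N\models\varphi(\Sigma_\cS,y).
\end{equation}
This also gives suitability: the suitability of $\cS(n-1)$ is an instance of the right side whose left side holds by elementarity of $\sigma$.

\smallskip\noindent\emph{The terms describe a model $M$.}
Take a countable elementary substructure $X$ of a large rank of $V$ containing all the objects above. Let $\bar N$ be the image of $N$ under its collapse. Iterate $\cS$ in the successive windows above $\delta_n$ to make the reals of $X$ generic one at a time, keeping each finite stage and its lift in $X$. This does not change $\cS(n)$. So we may assume that $\cS$ has a generic $G$ with $G_n=g$ and $\RR^*_G=\RR\cap X$, and that $X$ contains each $\sigma\rest\cS(l)$ and each $j(\cQ^*)(l)$.

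Consider the set of sentences $\varphi(\dot\Sigma,y)$ such that $y\in\bar\tau_{\varphi,l}^{\,G_l}$ for some $l$. It is complete and consistent, extends $\mathrm{Th}(N,\Sigma')$, gives each $y$ its true digits, and has witnesses in $\RR^*_G$ for real quantifiers. The reason is that each instance of these assertions is a forcing statement about finitely many terms, and is true in $j(\cQ^*)$, by \eqref{wit} in the last case.

Every set in $N$ is OD from $\Sigma'$ and a real, so this theory has definable Skolem functions up to a choice of real. It therefore has a model $M$ whose reals are $\RR^*_G$ and whose elements are all of the form $t(\Sigma^M,y)$, for a definable function $t$ and $y\in\RR^*_G$. By Fact \ref{hyb}(b), $\cS$ is a $\Sigma_\cS$-premouse. By Fact \ref{hyb}(a) and elementarity, $\Sigma^M=\Sigma_\cS\cap\HC^M$.

\smallskip\noindent\emph{The ordinals of $M$ embed into those of $\bar N$.}
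Let $a=t(\Sigma^M,\dot y^{G_l})$ be OD from $\Sigma^M$ in $M$. Say that a condition $p$ \emph{fixes} $t(\dot y)$ if, according to the terms, $(p,p)$ forces that two mutual generics give $t(\dot\Sigma,\dot y)$ the same value.

In $j(\cQ^*)$, such conditions are dense below any condition forcing the value to be OD from $\Sigma'$. To see this, note that the possible values are wellordered, and that under $\AD$ a wellordered union of meager sets is meager. So some value is taken on a set comeager below some $p$, and this $p$ fixes it.

By elementarity some $p\in G_l$ fixes $t(\dot y)$. Put
\[
k(a)=t^N(\Sigma',\sigma(\dot y)^h),\quad\text{where $h\ni\sigma(p)$ is generic over $j(\cQ^*)$.}
\]
This does not depend on $h$, since any two generics are both mutually generic with a third through $\sigma(p)$. Hence $k(a)\in X$. If $M\models\varphi(\Sigma^M,\vec a)$, then some $q\in G$ forces this and fixes the chosen names for $\vec a$. A generic through $\sigma(q)$ shows that $N\models\varphi(\Sigma',k(\vec a))$. Thus $k$ is well defined and preserves all formulas. It agrees with $\sigma$ on the base. In particular $M$ is wellfounded, and
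\[
o(M)\le o(\bar N),\qquad \Theta^M\le\Theta^{\bar N}.
\]

\smallskip\noindent\emph{$M=\bar N$.}
Let $\cK$ be a level of $K^\Sigma(\RR)$ as computed in $M$ from $\Sigma^M$. If $\Theta^\cK$ exists, then $k$ restricts to an elementary map $\cH(\cK)\to\cH(k(\cK))$. So $\cH(\cK)$ is an iterable $\Sigma_\cS$-premouse by Fact \ref{hyb}(b). By Fact \ref{localhod} and induction on levels, $\cK$ is a $\Sigma_\cS$-premouse, iterable above $\Theta^\cK$. The levels of the hierarchy computed in $\bar N$ from $\Sigma_\cS$ are iterable too, since they embed into those of $N$.

If the two hierarchies diverged, consider their first distinct levels that project to the reals. These agree below their common $\Theta$ (read as the height if it does not exist), are sound, and are iterable above that point. Comparison shows that they are equal. So one hierarchy is an initial segment of the other. By Fact \ref{kr} and the two inequalities, $\wp(\RR)^M$ is a Wadge initial segment of $\wp(\RR)^{\bar N}$, and
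\[
M=L_{o(M)}(\wp(\RR)^M)\subseteq\bar N .
\]
Thus $M$ belongs to the collapse of $X$, where $\bar N$ is minimal. Hence $M=\bar N$, and \eqref{goal} follows.
\end{proof}

\subsection{The computation}

Let $\cQ$ be the transitive collapse of
\[
\bigcup\{\Hull^{\cQ^*(|s|)}(\cR\cup\tau_s): s\text{ is a definable index}\}.
\]
The uncollapse map is a realization. Let $\Lambda$ be the resulting strategy for $\cQ$. Let $Y$ be the set of elements of $N$ that are definable from parameters in $\ran\,\pi_{\cR,\infty}$.

A nondropping iterate of a realized pair is again realized. So it is suitable by Lemma \ref{cond}, and the iteration map moves the terms for definable sets correctly. The same then holds for every $B\in\BB\cap Y$. For suppose $B=t(\pi_{\cR,\infty}(a))$ and $\cS$ has base $\cR'$. The terms for $B$ are uniformly definable from the image of $a$ in $\cR'$ and the terms for the definable relation ``$y\in t(\pi_{\cR',\infty}(a'))_{\Sigma_\cS}$''.

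\begin{lemma}\label{iter}
If $s\in Y$, then $\cQ(|s|)$ is strongly $s$-iterable. Hence part 1 of Theorem \ref{succ} holds in $N$.
\end{lemma}

\begin{proof}
The lifted strategies choose correct branches of short trees, since a branch without a $Q$-structure makes $\delta(\cT)$ Woodin in a suitable model. So $\{\cS(|s|):\cS\text{ has a realization}\}$ is $s$-closed. This class need not be in $N$. But $N$ obtains its largest $s$-closed class by transfinitely discarding pairs that violate the definition, and no member of our class is ever discarded. So all its members are $s$-iterable.

Call a realized $\cS$ \emph{tight} if it is generated by $\delta_0$ and the terms for definable sets. The pair $\cQ$ is tight, and iterations based on $\cS(0)$ preserve tightness. By Lemma \ref{low}, a tight $\cS$ is determined by $\cS(0)$.

We now use the Dodd--Jensen argument. Suppose strong iterability fails. Then there are an $s$-iterate $\cS_1$ of $\cQ(|s|)$, $s$-iterations $i,e:\cS_1\to\cS_2$, and $\xi<\gamma_s^{\cS_1}$ with $e(\xi)<i(\xi)$. Run the induced stacks on $\cQ$ using $\Lambda$. We get tight pairs $\cS_1^+,\cS_2^+$ with $\cS_m^+(0)=\cS_m(0)$, and an iteration map $e^+:\cS_1^+\to\cS_2^+$. By Lemma \ref{low}, $e^+(\xi)=e(\xi)$.

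Given any realization $(j,\sigma)$ of $\cS_1^+$, lift the stack induced by $i$. This yields a realization $(j'\circ j,\sigma')$ of the same $\cS_2^+$, with $\sigma'(i(\xi))=j'(\sigma(\xi))$. By pullback consistency, $(j'\circ j,\sigma'\circ e^+)$ is a new realization of $\cS_1^+$, and
\[
\sigma'(e^+(\xi))<j'(\sigma(\xi)).
\]
Repeating this $\omega$ times gives an illfounded iterate of $N^*$, which is impossible.

Finally, the least index with no strongly iterable pair would be definable, so there is none.
\end{proof}

Thus $\cM_\infty$ is defined. Since $\cQ$ is the union of its hulls $H_s$ for $s\in Y$, the limit maps combine to a map $\pi:\cQ\to\cM_\infty$. It is elementary on each $\cQ(n)$ and extends $\pi_{\cR,\infty}$.

\begin{lemma}\label{hull}
$\ran\,\pi=Y\cap\cM_\infty$, and $\cM_\infty$ is wellfounded.
\end{lemma}

\begin{proof}
Every element of $\cQ$ is definable in some $\cQ(n)$ from members of $\cR$ and terms for definable sets. So $\ran\,\pi\subseteq Y$.

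Conversely, let $x\in Y\cap\cM_\infty$, and let $s$ be the least index such that $x$ is in the range of some $\pi_{\cS,s}$. Then $s\in Y$, and the property ``$\cS$ is strongly $s$-iterable and $x\in\ran\,\pi_{\cS,s}$'' is coded by some $B\in Y$. By comparison it holds of $\cQ'(|s|)$ for some $\Lambda$-iterate $\cQ'$. Since $\Lambda$ moves the terms for $B$ correctly, it holds of $\cQ(|s|)$. So $x\in\ran\,\pi$.

For fixed $s$, the system of the $H_s^\cS$ is countably directed, so its limit is wellfounded. Hence every element of $\cM_\infty$ is OD. If $\cM_\infty$ were illfounded, it would then have a definable descending sequence. Its terms would lie in $\ran\,\pi$, contradicting the wellfoundedness of $\cQ$.
\end{proof}

\begin{lemma}\label{theta}
$\delta_0^\infty=\Theta$, and $\cM_\infty|\Theta$ has universe $V_\Theta^{\HOD}$.
\end{lemma}

\begin{proof}
Let $\zeta=\pi_{\cS,s}(\xi)<\delta_0^\infty$. Each ordinal below $\zeta$ has the form $\pi_{\cS',s}(\xi')$ for an $s$-iterate $\cS'$ of $\cS$. So $\zeta<\Theta$, and $\delta_0^\infty\le\Theta$.

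For $\beta<\Theta$, let $B(\beta)$ assign to each base strategy $\Sigma'$ the $\beta$th $\mathrm{OD}_{\Sigma'}$ set of reals. This set exists because such sets are Wadge cofinal and $\Theta$ is regular. If $\beta\ne\beta'$, a genericity iteration for a real in the symmetric difference shows that $B(\beta)$ and $B(\beta')$ have different terms at $\delta_0^\infty$. Thus $\Theta$ injects into $((\delta_0^\infty)^{++})^{\cM_\infty}$. As $\Theta$ is a limit cardinal, $\delta_0^\infty=\Theta$.

Now let $A\subseteq\zeta$ be OD. For $s$-iterates $\cS'$ of $\cS$, the set $A_{\cS'}=\pi_{\cS',s}^{-1}[A]$ is in $\cS'$ by mouse capturing. Let $t\supsetneq s$ contain a code for the relation ``$\xi'\in A_{\cS'}$''. For $(\cS'',t)\ge(\cS,s)$, the set $A_{\cS''(|s|)}$ is uniformly definable from $\tau_t^{\cS''}$. These sets therefore have a common image in $\cM_\infty$, and that image is $A$. So $\cM_\infty$ contains every bounded OD subset of $\Theta$. Since $\cM_\infty\in\HOD$ and $\Theta$ is inaccessible in $\cM_\infty$, the lemma follows.
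\end{proof}

We have $Y\cap\HOD^N\prec\HOD^N$. Let $\bar H$ be its transitive collapse. By Lemma \ref{hull}, the collapse sends $\cM_\infty$ to $\cQ$, the family of terms $\tau^\infty_{B,\nu}$ to the family of true terms of $\cQ$ for $B\in Y$, and $T$ to $\bar T=\pi^{-1}[T]$.

\begin{lemma}\label{sigma}
Part 3 of Theorem \ref{succ} holds in $N$, and $\Sigma_\infty$ collapses to the restriction $\bar\Lambda$ of $\Lambda$ to stacks on $\cQ(0)$ that lie in $\cQ$.
\end{lemma}

\begin{proof}
Interpret the definition of $\Sigma_\infty$ in $\bar H$. Since the terms of $\cQ$ are the true ones, it agrees with $\Lambda$ on the base and on short trees.

Let a stack in $\cQ$ end with a maximal $\cT$ on $\cS$. The branch $\Lambda(\cT)$ satisfies \eqref{branch} for all $B\in Y$. We claim that no other branch does. The $\gamma_s$ for $s\in Y$ are cofinal in $\delta_0$ in $\cQ$, and hence in its iterates, by continuity. By Lemma \ref{low}, each ordinal below $\delta_0$ defined from $\tau_s$ is a function of $\cS|\delta_0$ and the base strategy, and this function is in $Y$. So the ordinal is uniformly definable from some $\tau^\cS_{B,\delta_0}$ with $B\in Y$. The claim now follows from Fact \ref{zip}.

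By $\Sigma^1_1$ absoluteness, this unique branch lies in every extension of $\bar H$ by a sufficiently large collapse. By homogeneity it lies in $\bar H$. So in $\bar H$ the required branches exist and remain unique in collapse extensions. The same holds in $\HOD^N$ by elementarity, and then in $N$ by absoluteness.
\end{proof}

\begin{lemma}\label{decode}
$T\in L[\cM_\infty,\Sigma_\infty]$ holds in $N$.
\end{lemma}

\begin{proof}
Let $W=L[\cQ,\bar\Lambda]^{\bar H}$. By elementarity it is enough to show that $\bar T\in W$. Let $G\subseteq\prod_l\Col(\omega,\delta_l)$ be generic over $\bar H$, and put $\HC^*=\bigcup_l\HC^{\cQ[G_l]}$. Let $M^*$ be the set of elements of $N$ definable from $\Sigma$ and reals in $\RR^*_G$. Since $\cQ$ inherits \eqref{wit}, we have $M^*\prec N$ and $M^*\cap\HC=\HC^*$. Also $Y\subseteq M^*$.

For each last model $\cS$ of a stack on $\cQ(0)$, let $i_\cS:\cQ(0)\to\cS$ be the map given by $\Lambda$. Let $\pi_\cS:\delta_0^\cS\to\Theta$ be the union of the limit maps for indices in $Y$. Both maps are well defined by Lemmas \ref{low} and \ref{iter}. For $\gamma<\delta_0^\cQ$, let $\preceq_\gamma$ order the pairs $(\cS,\xi)$ with $\xi<i_\cS(\gamma)$ according to the value of $\pi_\cS(\xi)$. This prewellorder has length $\pi(\gamma)$, and $(\cQ(0),\xi)$ has rank $\pi(\xi)$. It can be defined using $s$-iterations for any one $s\in Y$ with $\gamma<\gamma_s$. So it belongs to $M^*$.

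\medskip\noindent\textbf{Claim.} \emph{The sequence $\langle{\preceq_\gamma}\cap\HC^*:\gamma<\delta_0^\cQ\rangle$ is definable in $W[G]$ from $\HC^*$ and parameters in $W$, uniformly in $G$.}

\medskip\noindent\emph{Proof of the claim.}
For each $l$, consider two stacks on $\cQ(0)$. The first is the tree above the base that makes all reals of $\cQ[G_l]$ generic. The second comes from simultaneously comparing the last models of all stacks on $\cQ(0)$ in $\HC^{\cQ[G_l]}$. By Lemma \ref{pos}, this comparison proceeds by least extender disagreement on the bases as well. So both stacks are definable from $\Sigma$, $\cQ(0)$ and $\HC^{\cQ[G_l]}$.

Let $x$ be a real canonically coding $(\cQ|\delta_l,G_l)$. By mouse capturing, $\HOD_{\Sigma,x}$ and $\cQ[G_l]$ have the same $H_{\omega_3}$. By Fact \ref{comp}, both processes therefore belong to $\cQ[G_l]$. There they are definable from terms of $\cQ$. By homogeneity, the two stacks on $\cQ(0)$ belong to $\cQ$, so $\bar\Lambda$ applies to them.

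Let $B$ be a definable member of $\BB$ coding the relation ``$\vec\cT$ is a stack with the given models''. Move $\tau^\cQ_{B,\delta_0}$ along the stacks of the first kind using $\bar\Lambda$. The resulting terms decide $B_\Sigma$ at every real in $\RR^*_G$. So $W[G]$ can identify the stacks on $\cQ(0)$ in $\HC^*$, with their models.

It can also find their branches. Extend a given stack, within $\HC^*$, so that it ends at the last model $\cS'$ of a stack of the second kind. Then $i_{\cS'}$ is known from $\bar\Lambda$. The branches chosen by $\Lambda$ are the only cofinal branches that produce the given models and make the composite map equal to $i_{\cS'}$. To see this, work backwards through the stack. If the last step is maximal, the range of its embedding contains $\ran\, i_{\cS'}$, which is cofinal in $\delta_0^{\cS'}$. So its branch is determined by Fact \ref{zip}. In every case the last embedding is determined, and we may cancel it and continue. By uniqueness and $\Sigma^1_1$ absoluteness, these branches belong to $W[G]$.

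Finally, two pairs in the field of $\preceq_\gamma$ are ordered by their images in a common iterate. For pairs in $\HC^*$, the stacks needed for this can be found in $\HC^*$, because $M^*\prec N$. This proves the claim.

\medskip
We now check that for $\xi<\delta_0^\cQ$,
\begin{equation}\label{crit}
\xi\in\bar T\iff\exists\gamma,\gamma'<\delta_0^\cQ\ \big(\xi<\gamma\ \wedge\ (\HC^*,\in,\preceq_\gamma,\preceq_{\gamma'})\models\chi((\cQ(0),\xi))\big).
\end{equation}
Since $M^*\prec N$, we may replace $\HC^*$ by $\HC$. So the right side implies the left by Lemma \ref{chi}.

For the converse, fix $\gamma>\xi$. The least bound given by Lemma \ref{chi} lies in $M^*$, so it has the form $t(\Sigma,y)$. Let $\rho$ be the supremum of all values $t(\Sigma',y')<\Theta$, over base strategies $\Sigma'$ and reals $y'$. Then $\rho$ is definable, and $\rho<\Theta$ by regularity. The lengths of prewellorders of Wadge rank at most $\rho$ are thus strictly bounded by an ordinal in $Y\cap\Theta$, say $\pi(\gamma')$. Hence $w(\preceq_{\gamma'})>\rho$, as required.

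The natural name for $\HC^*$ is invariant under finite changes of $G$. So \eqref{crit}, the claim and homogeneity give $\bar T\in W$.
\end{proof}

By Lemmas \ref{iter}--\ref{decode}, $N$ satisfies Theorem \ref{succ}, contrary to its choice. This proves Theorem \ref{succ}, and with it part 1 of the Main Theorem.

\section{The limit case}

We return to $V$ and assume that $\Theta$ is a limit in the Solovay sequence. Nothing from Section 2 is needed.

\begin{theorem}\label{limit}
$T$ is definable over $\cN_\infty$. Hence $\HOD=L[\cN_\infty]$.
\end{theorem}

\begin{proof}
Let $(\cP,\Sigma)$ be a hod pair, and write $\Sigma_\beta$ for the strategy of $\cP(\beta)$. Let $\preceq_\alpha$ order the pairs $(\cS,\xi)$, where $\cS$ is a $\Sigma_\alpha$-iterate and $\xi<o(\cS)$, by their images in a common iterate. The rank of $(\cP(\alpha),\xi)$ is $\pi_{\cP,\infty}(\xi)$. For $\alpha\le\beta$, this prewellorder is uniformly definable over $(\HC,\in,\Sigma_\beta)$ from $\alpha$. So there is a fixed prenex formula $\psi$, say with $k$ quantifiers, such that
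\[
(\HC,\in,\Sigma_\beta)\models\psi(\alpha,\xi)\iff(\HC,\in,\preceq_\alpha,\Sigma_\beta)\models\chi((\cP(\alpha),\xi)).
\]

We translate $\psi$ into a formula $\psi^*(\alpha,\beta,\xi)$ of the language of hod premice. If the $i$th quantifier is $\exists x$, replace it by ``some condition in $\Col(\omega,\delta_{\beta+i})$ forces that there is $x\in\HC$ such that''. Treat $\forall x$ dually. Interpret $\Sigma_\beta$ by Fact \ref{hyb}(a), applied to the $\Sigma_{\beta+k}$-premouse $\cP(\beta+k+1)$. If $\beta+k<\lambda^\cP$, then
\begin{equation}\label{abs}
(\HC,\in,\Sigma_\beta)\models\psi(\alpha,\xi)\iff\cP\models\psi^*(\alpha,\beta,\xi).
\end{equation}

This is proved by induction on subformulas, simultaneously for all iterates of $\cP$ above $\cP(\beta)$ and their generic extensions. Such iterations do not change $\Sigma_\beta$. A witness forced to exist gives a true witness, since generics exist in $V$. Conversely, given a true witness for the $i$th quantifier, iterate between $\delta_{\beta+i-1}$ and $\delta_{\beta+i}$ to make it generic. The iterate satisfies the translated statement by induction. The iteration map extends to the earlier generics and fixes the parameters, so the original model satisfies it too.

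We claim that for $\xi<\Theta$,
\[
\xi\in T\iff\cN_\infty\models\exists\alpha\,\exists\beta\ge\alpha\ \big(\xi<\delta_\alpha\wedge\psi^*(\alpha,\beta,\xi)\big).
\]
If the right side holds, pull $\alpha,\beta,\xi$ back to a hod pair with at least $k+1$ further levels. Then $\xi\in T$ by \eqref{abs} and Lemma \ref{chi}.

Conversely, let $\xi=\pi_{\cP,\infty}(\bar\xi)\in T$, with $\bar\xi<\delta_\alpha^\cP$. The prewellorders given by tails of $\Sigma_\alpha$ are all projective in $\Sigma_\alpha$, so Lemma \ref{chi} gives one bound for all of them. By Fact \ref{hod}, we may pass to a longer pair, moving $\alpha$ and $\bar\xi$ accordingly, in which some $w(\Sigma_\beta)$ exceeds this bound and $\alpha\le\beta<\beta+k<\lambda^\cP$. Then $\cP\models\psi^*(\alpha,\beta,\bar\xi)$ by \eqref{abs}. Applying $\pi_{\cP,\infty}$ gives the right side.

By Lemma \ref{vop}, $\HOD=L[T]\subseteq L[\cN_\infty]\subseteq\HOD$.
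\end{proof}

Suppose that the cofinality of $\Theta$ in HOD is measurable there, with order zero measure $\mu$. In this case \cite{Tr} describes HOD both as $L(\cN_\infty,\cM_\infty^+)$ and as $L(\cN_\infty^+)$. Here $\cM_\infty^+$ is $\mathrm{Ult}(\HOD,\mu)$ cut at its $\Theta^+$, and $\cN_\infty^+$ is the stack of countably iterable hybrid mice over $\cN_\infty$ projecting to $\Theta$. These two structures are OD premice, so both models lie between $L[\cN_\infty]$ and HOD. Both descriptions therefore follow from Theorem \ref{limit}.

\section{Questions and open problems}

\noindent\textbf{Question 1.} Our definition of $T$ over $\cN_\infty$ uses the extender and strategy predicates. Is $T$ definable over $(V_\Theta^{\HOD},\in)$ in the limit case? A positive answer would give $\HOD=L(V_\Theta^{\HOD})$, a point raised in \cite[\S4]{Tr}.

\medskip
\noindent\textbf{Question 2.} Mice over $\RR$ enter only in the last part of the proof of Lemma \ref{cond}. Can one prove there that $M=\bar N$ from the general theory of $\AD^+$ alone?

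\end{document}
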